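\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}
\usepackage{float}

\floatstyle{ruled}
\newfloat{algorithm}{ht}{loa}
\floatname{algorithm}{Algorithm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ta}{\theta}
\newcommand{\ve}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\head}[1]{\smallskip\noindent{\bf #1~}}

\title{The Number of Endogenously Formed Communities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balcan, Borgs, Braverman, Chayes, and Teng showed that the maximum number of $(\ta,\al,\be)$-self-determined communities among $n$ members lies between $n^{\Omega(1/\al)}$ and $n^{O(\log(1/\al)/\al)}$. We determine this maximum up to a constant factor for every fixed choice of the parameters. In the main range $\ta>\al$ it is $\Theta(n^{\floor{1/\al}})$ if $\al\le 1/2$, and $\Theta(n\log n)$ if $\al>1/2$. The second statement corrects a linear bound claimed in their paper.

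We also let the parameters vary. If $\ta/\al$ exceeds $1$ by a constant, the gap $\al-\be$ is small compared with $\al$, and $n$ is at least a fixed polynomial in the parameters, we determine the logarithm of the maximum up to a constant factor. In particular, the dependence on the gap is $\exp(\Theta((\al-\be)^{-2}))$.

The upper bounds are algorithmic. For fixed parameters, a community of size $t$ can be recovered with constant probability in time $O(t\log t)$ from $\floor{1/\al}$ of its members chosen at random, and fewer members do not suffice. For $\al\le1/3$, all communities can be listed in time that is optimal up to logarithmic factors.
\end{abstract}

\section{Introduction}

\noindent{\bf Affinity Systems~}
Balcan, Borgs, Braverman, Chayes, and Teng~\cite{B3CT} proposed a way to recognize overlapping communities from preferences alone. In their model each of $n$ members ranks all the members. To judge a set $S$ of size $t$, every member of $S$ votes for her $\ceil{\ta t}$ favorites. The set is a $(\ta,\al,\be)$-self-determined community if each insider collects at least $\al t$ votes and each outsider at most $\be t$. Let $N(n)$ be the largest number of such communities that a system of $n$ members can have.

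The main theorem of~\cite{B3CT} is that, for constant parameters, $N(n)\le n^{O(\log(1/\al)/\al)}$ and the communities can be listed in polynomial time. That paper also gives a lower bound of $n^{\Omega(1/\al)}$. To our knowledge these are still the best known bounds.

\head{The Number of Communities}
We find the order of growth of $N(n)$ for all fixed $\ta>0$ and $0<\be<\al\le1$ (Theorem~\ref{thm:order}):
\[
N(n)=\begin{cases}
\Theta(n^{\floor{1/\al}}) & \text{if $\al\le 1/2$ and $\ta\ge\al$,}\\
\Theta(n\log n) & \text{if $\al>1/2$ and $\ta>\al$,}\\
\Theta(n) & \text{if $\al>1/2$ and $\ta=\al$.}
\end{cases}
\]
If $\ta<\al$, communities have bounded size and exist only because of rounding. In that case $N(n)=\Theta(n^\kappa)$ for an explicit integer $\kappa$.

The second line contradicts Theorem~8 of~\cite{B3CT}, which states that $N(n)=O(n)$ whenever $\al>1/2$.\footnote{Theorem numbers for \cite{B3CT} refer to its arXiv version.} Here is a short counterexample. Let the members be $0,\dots,n-1$, where $n$ is a power of two. Member $u$ ranks each $v$ by the length of the shortest dyadic interval containing both, with ties going to the smaller $v$. Let $D$ be the left half of a dyadic interval, and let $S$ consist of $D$ and the next $i\le |D|/4$ integers. For $\ta=1$, everyone in $D$ votes for exactly $S$, so $S$ is a $(1,4/5,1/5)$-community. There are at least $\frac18n\log_2n$ such sets. The argument in~\cite{B3CT} treats nearby community sizes as interchangeable. However, one additional vote per voter can take an outsider from no support to overwhelming support.

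\head{Dependence on the Parameters}
The constants hidden above grow as the gap $\ga=\al-\be$ shrinks or the vote budget $\ta$ grows. Put
\begin{equation}\label{eq:Gamma}
\La=3+\frac{\ta}{\al},\qquad \Gamma=\frac{\al(1-\be)}{\ga^2}\,\log^2\La .
\end{equation}
We prove that for all parameters, with an absolute implied constant,
\[
\log N(n)=O\!\left(\frac{\log n}{\al}+\Gamma\right)
\]
(Theorem~\ref{thm:uniform}). We prove a matching lower bound when $\ta/\al$ exceeds $1$ by a constant, $\ga/\al$ is below a small constant, and $n$ is at least a fixed power of $\La/\ga$ (Corollary~\ref{cor:tight}). For fixed $\ta>\al$ and $\al<1$, the factor $\exp(O(\ga^{-2}\log(1/\ga)))$ of~\cite{B3CT} thus becomes $\exp(O(\ga^{-2}))$, which is optimal. We do not claim that the uniform bound is tight when $\ta/\al$ tends to $1$ or when $\ga$ is comparable to $\al$.

\head{Local and Enumeration Algorithms}
For $\al>1/2$, the local algorithm of~\cite{B3CT} recovers a community from one random member, and its authors remark that the approach extends to smaller $\al$ with $O(1/\al)$ seeds. We show that $\floor{1/\al}$ seeds are sufficient and necessary. For fixed parameters our algorithm takes time $O(t\log t)$ (Theorem~\ref{thm:local}). Repeating it lists all communities in time $\tilde O(n^{\max\{\floor{1/\al},3\}})$, which for $\al\le1/3$ matches the worst-case number of outputs up to logarithmic factors.

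\head{Techniques}
We keep the two-stage plan of~\cite{B3CT}, a rough approximation followed by purification, and change both stages. A random sample of about $\log(1/\al)/\al$ members gives a rough approximation of a community $S$. We show that these members need not be guessed independently. They form a digraph in which each source component accounts for more than a $1/(\floor{1/\al}+1)$ fraction of $S$. So only $\floor{1/\al}$ of them have to be guessed, and short random walks find the others.

For purification we draw members one at a time, each from the estimate of $S$ given by the earlier ones. The estimate improves geometrically, so the entire sequence has bounded relative entropy with respect to a true random sample from $S$.

\head{Related Work}
From~\cite{B3CT} we also take the use of two-step random walks, the idea of forming many communities as unions of blobs, and the idea of counting clusters in a random graph. Bounding the number of solutions by the success probability of a randomized algorithm is done there as well, and is familiar from minimum cuts~\cite{KS}. The bound on source components is analogous to the classical bound on the number of ergodic classes of a Markov chain under Doeblin's condition. Applying the chain rule to successively revealed samples is reminiscent of correlation rounding~\cite{BRS}. Our lower bound for small gaps is a first moment calculation of the kind used for local optima with a margin in spin glasses; see~\cite{DGZ}.

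For unweighted graphs without a vote budget, the corresponding notion is the $(\al,\be)$-cluster of Mishra, Schreiber, Stanton, and Tarjan~\cite{MSST}. Arora, Ge, Sachdeva, and Schoenebeck~\cite{AGSS} list such clusters by sampling in quasi-polynomial time, and Rubinstein~\cite{Rub} shows that this is essentially necessary under the Exponential Time Hypothesis. Borgs, Chayes, Marple, and Teng~\cite{BCMT} study communities in preference networks axiomatically.

\section{Preliminaries and Notation}

An affinity system consists of a set $V$ of $n$ members and a strict ranking $\pi_u$ of $V$ for each $u\in V$. For a size $t\ge1$, the {\em vote matrix} $A=A^{(t)}$ has $A(u,v)=1$ if $v$ is among the first $\ceil{\ta t}$ entries of $\pi_u$, and $A(u,v)=0$ otherwise. For any matrix $A$ and set $X$ we write $A(X,v)=\sum_{u\in X}A(u,v)$.

\begin{definition}[\cite{B3CT}]
Let $\ta>0$ and $0<\be<\al\le1$. A set $S\subseteq V$ of size $t\ge1$ is a {\em $(\ta,\al,\be)$-self-determined community}, or just a {\em community}, if $A^{(t)}(S,v)\ge\al t$ for all $v\in S$ and $A^{(t)}(S,v)\le\be t$ for all $v\notin S$.
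\end{definition}

Logarithms are natural unless marked otherwise. Besides $\ga=\al-\be$ and the quantities $\La,\Gamma$ of~\eqref{eq:Gamma}, we use
\[
k=\floor{1/\al},\qquad \ve=\al-\frac1{k+1}>0 .
\]
Note that $\Gamma\ge1$. If $t\ge1/\al$, then $\ceil{\ta t}\le(\ta+\al)t$, and so
\begin{equation}\label{eq:rows}
0\le A(u,v)\le1\quad\text{and}\quad\sum_{v\in V}A(u,v)\le\La\al t\qquad\text{for all }u .
\end{equation}

A {\em subdistribution} is a nonnegative function of total mass at most $1$. A draw from it fails with the remaining probability, and an algorithm stops without output when a draw fails. $U(X)$ is the uniform distribution on $X$, with $U(\emptyset)=0$. Running times assume constant-time access to entries of rankings and constant-time dictionary operations.

The binary relative entropy is
\[
\kl(x\|y)=x\log\frac xy+(1-x)\log\frac{1-x}{1-y}=\int_x^y\frac{z-x}{z(1-z)}\,dz .
\]
The integral shows that $\kl(x\|y)$ increases as $y$ moves away from $x$. It also shows that $\kl(x\|y)\ge(x-y)^2/(2s)$ whenever $z(1-z)\le s$ between $x$ and $y$. We use two standard inequalities.
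\begin{itemize}
\item Hoeffding's inequality~\cite{Hoe}. If $\bar Z$ is the average of $j$ independent $[0,1]$-valued variables of mean $y$, then $\Pr[\bar Z\le x]\le e^{-j\,\kl(x\|y)}$ for $x\le y$, and $\Pr[\bar Z\ge x]\le e^{-j\,\kl(x\|y)}$ for $x\ge y$.
\item Harris's inequality~\cite{Har}. For independent bits, the probability of an intersection of increasing events is at least the product of their probabilities.
\end{itemize}

All our general upper bounds come from one observation. If a randomized algorithm outputs at most one set, and outputs each set in a family with probability at least $p$, then the family has at most $1/p$ sets.

\section{Finding Self-determined Communities}\label{sec:purify}

This section gives the purification procedure. Its input is a subdistribution $\mu$ that puts some mass on every member of the unknown community.

Replacing $\be$ by $\max\{\be,\al/2\}$ preserves every community and multiplies $\Gamma$ by at most $4$. We therefore assume $\be\ge\al/2$ in this section. Fix a community $S$ of size $t\ge1/\al$, and let
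\[
\tau=\frac{\al+\be}2,\qquad \sigma=\frac{8\al(1-\be)}{\ga^2}\ge 8,\qquad \eta_j=e^{-j/\sigma}.
\]
Given members $u_1,\dots,u_j$, let $f_j(v)=\frac1j\sum_{i\le j}A(u_i,v)$ and define
\begin{equation}\label{eq:XY}
X_j=\{v: f_j(v)\ge\tau\},\qquad Y_j=\{v:f_j(v)\ge\al/2\},\qquad X_0=Y_0=\emptyset .
\end{equation}
Then $X_j\subseteq Y_j$, and $|Y_j|\le2\La t$ by~\eqref{eq:rows}. We first bound the errors of these estimates when the $u_i$ really are sampled from $S$.

\begin{lemma}\label{lem:tails}
Let $u_1,u_2,\dots$ be independent and uniform in $S$. For every $j\ge0$ and $v\in S$,
\[
\Pr[v\notin X_j]\le\eta_j,\qquad \Pr[v\notin Y_j]\le e^{-j\al/8},\qquad\text{and}\qquad \E|X_j\setminus S|\le2\La t\,\eta_j .
\]
\end{lemma}

\begin{proof}
Assume $j\ge1$, and let $y_v=A(S,v)/t=\E f_j(v)$. Since $z(1-z)\le\al(1-\be)$ on $[\be,\al]$, both $\kl(\tau\|\al)$ and $\kl(\tau\|\be)$ are at least $1/\sigma$. Similarly $\kl(\al/2\|\al)\ge\al/8$. As $y_v\ge\al$ for $v\in S$, Hoeffding's inequality gives the first two bounds.

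For $v\notin S$ we need a bound proportional to $y_v$. Let $Z=jf_j(v)$, and define $\lambda>0$ and $\phi$ by
\[
e^\lambda=\frac{\tau(1-\be)}{\be(1-\tau)},\qquad \phi=1+\be(e^\lambda-1)=\frac{1-\be}{1-\tau}.
\]
Since $y_v\le\be$, convexity gives $\E e^{\lambda A(u_i,v)}\le\phi$. Also $\E[A(u_i,v)e^{\lambda A(u_i,v)}]\le y_ve^\lambda$. Hence $\E[Ze^{\lambda Z}]\le jy_ve^\lambda\phi^{j-1}$, and Markov's inequality gives
\[
\Pr[Z\ge\tau j]\le\frac{jy_ve^\lambda\phi^{j-1}}{\tau j\,e^{\lambda\tau j}}
=\frac{y_v}{\be}\,e^{-j\,\kl(\tau\|\be)}\le\frac{2y_v}{\al}\,\eta_j .
\]
Now sum over $v\notin S$, using $\sum_vy_v\le\La\al t$.
\end{proof}

We cannot sample from $S$, so Algorithm~\ref{alg:purify} samples mostly from its current estimate $X_j$. With a small and decreasing probability it uses $Y_j$ or $\mu$ instead.

\begin{algorithm}
\caption{Sequential purification}\label{alg:purify}
{\bf Input:} Affinity system, parameters $\ta,\al,\be$, size $t$, subdistribution $\mu$ on $V$.
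\begin{itemize}
\item Set $J=\ceil{\sigma\log(6\La t)}$.
\item For $j=0,\dots,J-1$, compute $X_j$ and $Y_j$ by~\eqref{eq:XY} and draw $u_{j+1}$ from
\[
\nu_j=\Bigl(1-\frac{2\eta_j}3\Bigr)U(X_j)+\frac{\eta_j}3\,U(Y_j)+\frac{\eta_j}3\,\mu .
\]
\end{itemize}
{\bf Output:} The set $X_J$.
\end{algorithm}

\begin{lemma}\label{lem:purify}
Let $L\ge1$, and suppose $\mu(v)\ge1/(Lt)$ for every $v\in S$. Then Algorithm~\ref{alg:purify} outputs $S$ with probability at least $\exp(-O(\Gamma+\al^{-1}\log L))$.
\end{lemma}

\begin{proof}
Let $P$ be the uniform distribution on $S^J$. Let $Q$ be the law of the sequence $(u_1,\dots,u_J)$ drawn by the algorithm, with failure as an extra outcome. Let $\mathcal E$ be the set of sequences for which $X_J=S$. By Lemma~\ref{lem:tails}, under $P$ the expected size of $X_J\triangle S$ is at most $3\La t\eta_J\le1/2$. Thus $P(\mathcal E)\ge1/2$.

The relative entropy of $P$ with respect to $Q$ is
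\[
D=\sum_{j=0}^{J-1}\E_P\log\frac1{t\,\nu_j(u_{j+1})}.
\]
For $u\in S$ we have
\[
\log\frac1{t\,\nu_j(u)}\le
\begin{cases}
\log(1+|X_j\setminus S|/t)+2\eta_j&\text{if }u\in X_j,\\
\log(6\La/\eta_j)&\text{if }u\in Y_j\setminus X_j,\\
\log(3L/\eta_j)&\text{if }u\notin Y_j.
\end{cases}
\]
The first line uses $|X_j|\le t+|X_j\setminus S|$ and $-\log(1-2\eta/3)\le2\eta$ for $\eta\in[0,1]$. The second uses $|Y_j|\le2\La t$. In all three cases the left side is at most
\[
\log(1+|X_j\setminus S|/t)+2\eta_j+\mathbf 1[u\notin X_j]\log(6\La/\eta_j)+\mathbf 1[u\notin Y_j]\log L .
\]
Under $P$, the member $u_{j+1}$ is uniform in $S$ and independent of $X_j$ and $Y_j$. So Lemma~\ref{lem:tails} and Jensen's inequality give
\[
D\le\sum_{j\ge0}\Bigl[\log(1+2\La\eta_j)+\eta_j\Bigl(2+\log(6\La)+\frac j\sigma\Bigr)+e^{-j\al/8}\log L\Bigr].
\]
In the first of these three series, the $O(\sigma\log\La)$ terms with $2\La\eta_j\ge1$ are $O(\log\La)$ each, and the others sum to $O(\sigma)$. The second series is $O(\sigma\log\La)$ and the third is $O(\al^{-1}\log L)$. Hence $D=O(\Gamma+\al^{-1}\log L)$.

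Finally, by the log-sum inequality,
\[
D\ge\kl\bigl(P(\mathcal E)\,\|\,Q(\mathcal E)\bigr)\ge P(\mathcal E)\log\frac1{Q(\mathcal E)}-\log2 .
\]
Therefore $Q(\mathcal E)\ge e^{-2D}/4$.
\end{proof}

Taking $\mu$ uniform already removes the factor $\log(1/\al)$ from the exponent.

\begin{theorem}\label{thm:uniform}
For all $\ta,\al,\be$ and $n$ we have $N(n)\le n^{O(1/\al)}e^{O(\Gamma)}$, with absolute implied constants.
\end{theorem}

\begin{proof}
For $t\ge1/\al$, apply Lemma~\ref{lem:purify} with $\mu=U(V)$ and $L=n/t$. This shows that there are at most $n^{O(1/\al)}e^{O(\Gamma)}$ communities of size $t$. For $t<1/\al$ there are at most $n^{1/\al}$ sets of size $t$. Now sum over $t\le n$.
\end{proof}

\section{A Local Algorithm and the Exact Exponent}\label{sec:local}

We now build a much better $\mu$ from $k$ seeds. Again fix a community $S$ of size $t\ge1/\al$. Let $W=A/(\La\al t)$. By~\eqref{eq:rows} each row of $W$ is a subdistribution, so $W$ defines a random walk that may fail. Put
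\[
m=\Bigl\lceil\frac8\al\log\frac4\al\Bigr\rceil\ge k,\qquad \rho=\frac{\ve}{4\La^3\al m}.
\]
For $x=(x_1,\dots,x_m)$, let $\mu_x(v)=\frac1m\sum_iW^2(x_i,v)$. This is the law of a two-step walk from a random entry of $x$. We call $x\in S^m$ {\em covering} if $\mu_x(v)\ge1/(4\La^2t)$ for all $v\in S$.

\begin{lemma}\label{lem:cover}
At least half of the tuples in $S^m$ are covering.
\end{lemma}

\begin{proof}
Choose $x$ uniformly, and let $R$ be the set of $u\in S$ with $\frac1m\sum_iA(x_i,u)\ge\al/2$. By Hoeffding's inequality, each $u\in S$ lies outside $R$ with probability at most $e^{-\al m/8}\le\al/4$. So $|S\setminus R|\le\al t/2$ with probability at least $1/2$. In that case every $v\in S$ has $A(R,v)\ge\al t/2$, and
\[
\frac1m\sum_iA^2(x_i,v)\ge\sum_{u\in R}\frac\al2\,A(u,v)\ge\frac{\al^2t}4 .
\]
Dividing by $(\La\al t)^2$ gives the claim.
\end{proof}

The next lemma is the source of the exponent $k$. Call $x\in S^m$ {\em reachable} if for every $i>k$ there is a $j<i$ with $W^3(x_j,x_i)\ge\rho/t$.

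\begin{lemma}\label{lem:roots}
The entries of any covering tuple can be permuted to give a reachable tuple.
\end{lemma}

\begin{proof}
Let $x$ be covering. Assign each $v\in S$ to one index $j$ with $W^2(x_j,v)\ge1/(4\La^2t)$. This partitions $S$ into sets $C_1,\dots,C_m$, some possibly empty. Define a digraph on $\{1,\dots,m\}$ with an arc $j\to i$ whenever $j\ne i$ and $A(C_j,x_i)\ge\ve t/m$. For every arc,
\[
W^3(x_j,x_i)\ge\sum_{v\in C_j}W^2(x_j,v)W(v,x_i)\ge\frac1{4\La^2t}\cdot\frac{\ve t/m}{\La\al t}=\frac\rho t .
\]

Let $I$ be a source component, that is, a strongly connected component that no arc enters from outside. Take any $i\in I$. Since $x_i\in S$,
\[
\al t\le A(S,x_i)=\sum_{j\in I}A(C_j,x_i)+\sum_{j\notin I}A(C_j,x_i)<\sum_{j\in I}|C_j|+\ve t .
\]
Thus $\sum_{j\in I}|C_j|>t/(k+1)$. The sets $C_j$ are disjoint, so there are at most $k$ source components.

List first $k$ indices that include one from each source component. Every index can be reached from these by a directed path. The remaining indices can therefore be listed so that each has an arc from an earlier one.
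\end{proof}

\begin{algorithm}
\caption{A rough approximation from $k$ seeds}\label{alg:rough}
{\bf Input:} Affinity system, parameters $\ta,\al$, size $t$, seeds $x_1,\dots,x_k$.
\begin{itemize}
\item For $i=k+1,\dots,m$, choose $j<i$ uniformly and draw $x_i$ from $W^3(x_j,\cdot)$ by a three-step walk.
\end{itemize}
{\bf Output:} The subdistribution $\mu_x$, represented by the tuple $x$.
\end{algorithm}

\begin{theorem}\label{thm:local}
There is a randomized algorithm that takes a size $t$ and $k$ seeds and outputs at most one set, with the following guarantee. For every community $S$ of size $t$, if the seeds are independent and uniform in $S$, then the output is $S$ with probability at least $p=p(\ta,\al,\be)$, where
\[
\log\frac1p=O\Bigl(\Gamma+\frac{\log(2/\al)}{\al}\log\frac\La\ve\Bigr).
\]
For fixed parameters the running time is $O(t\log(2t))$.
\end{theorem}

\begin{proof}
If $t<1/\al$, then $t\le k$ and we output the set of the first $t$ seeds. It equals $S$ with probability $t!/t^t\ge e^{-k}$. Otherwise we run Algorithm~\ref{alg:rough}, and then Algorithm~\ref{alg:purify} with $\mu=\mu_x$ and with $\max\{\be,\al/2\}$ in place of $\be$.

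Permuting a covering tuple leaves it covering. By Lemmas~\ref{lem:cover} and~\ref{lem:roots}, at least $t^m/(2\,m!)$ tuples are therefore both covering and reachable. Algorithm~\ref{alg:rough} produces any given reachable tuple with probability at least $t^{-k}(\rho/(mt))^{m-k}$. So its tuple is covering with probability at least
\[
\frac1{2\,m!}\Bigl(\frac\rho m\Bigr)^{m-k}\ge\frac12\Bigl(\frac\rho{m^2}\Bigr)^m\ge\Bigl(\frac\ve\La\Bigr)^{O(m)},
\]
where we used $m=O(\al^{-2})$ and $\ve<\al$. Given a covering tuple, Lemma~\ref{lem:purify} applies with $L=4\La^2$. Multiplying the two probabilities gives the bound on $p$.

For the running time, a step of the walk takes constant time. Algorithm~\ref{alg:purify} has $O(\log(2t))$ rounds and maintains a vote count for each member it has seen. Every element of $Y_{j+1}$ either lies in $Y_j$ or receives a vote from $u_{j+1}$. Each round therefore examines only $O(\La t)$ members.
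\end{proof}

\begin{corollary}\label{cor:count}
An affinity system has at most $(n/t)^k/p$ communities of size $t$. Consequently $N(n)\le2n^k/p$ if $\al\le1/2$, and $N(n)\le n(1+\log n)/p$ if $\al>1/2$.
\end{corollary}

\begin{proof}
Draw the seeds independently and uniformly from $V$. With probability $(t/n)^k$ they all lie in $S$, and conditioned on this they are independent and uniform in $S$. So each community of size $t$ is output with probability at least $(t/n)^kp$. Now sum over $t$.
\end{proof}

\begin{corollary}\label{cor:enum}
For fixed parameters, the communities can be listed with probability at least $1-1/n$ in time $\tilde O(n^{\max\{k,3\}})$. A list that contains all of them, and possibly other sets, can be produced with the same probability in time $\tilde O(n^{\max\{k,2\}})$.
\end{corollary}

\begin{proof}
For each $t$, run the algorithm $O((n/t)^k\log n)$ times with uniform seeds from $V$. By Corollary~\ref{cor:count} and a union bound, every community is output with probability at least $1-1/n$. The time is $\tilde O(\sum_t(n/t)^kt)$. A candidate of size $t$ can be tested by tallying its $O(t^2)$ votes, which takes total time $\tilde O(\sum_t(n/t)^kt^2)$.
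\end{proof}

\subsection{Self-determined Communities in Weighted Affinity Systems}

In the weighted model of~\cite{B3CT}, which includes the systems obtained by lifting social networks, the votes for size $t$ form a matrix with entries in $[0,1]$ and row sums at most $\ta t$. Apart from the running times, Sections~\ref{sec:purify} and~\ref{sec:local} use only property~\eqref{eq:rows} of the votes. Theorem~\ref{thm:uniform}, the success probability in Theorem~\ref{thm:local}, and Corollary~\ref{cor:count} thus hold for weighted systems with no loss in the parameters.

\section{Matching Lower Bounds}

In each construction we prescribe some of the votes. The following lemma spreads the remaining votes over dummy members.

\begin{lemma}\label{lem:pad}
Let $0=t_0<t_1<\dots<t_r$ be integers, and let $V_0$ be a set colored with $w$ colors. Suppose each $u\in V_0$ has sets $\emptyset=D_u(t_0)\subseteq\dots\subseteq D_u(t_r)\subseteq V_0$ with
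\begin{equation}\label{eq:incr}
|D_u(t_i)\setminus D_u(t_{i-1})|\le\ceil{\ta t_i}-\ceil{\ta t_{i-1}}\qquad(1\le i\le r).
\end{equation}
Then for every $n\ge|V_0|+w\ceil{\ta t_r}$ there is an affinity system on $n$ members in which every $S\subseteq V_0$ of size $t\in\{t_1,\dots,t_r\}$ with the following two properties is a community.
\begin{enumerate}
\item[(1)] The number of $u\in S$ with $v\in D_u(t)$ is at least $\al t$ for $v\in S$, and at most $\be t$ for $v\in V_0\setminus S$.
\item[(2)] $S$ has at most $\be t$ members of each color.
\end{enumerate}
\end{lemma}

\begin{proof}
Add $\ceil{\ta t_r}$ dummies for each color, and further members to reach $n$. Fill positions $\ceil{\ta t_{i-1}}+1,\dots,\ceil{\ta t_i}$ of $\pi_u$ with $D_u(t_i)\setminus D_u(t_{i-1})$, followed by not yet listed dummies of the color of $u$. Complete all rankings arbitrarily. At size $t_i$, member $u$ votes for $D_u(t_i)$ and otherwise only for dummies of her own color. Now (1) handles $V_0$ and (2) handles the dummies.
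\end{proof}

\begin{theorem}\label{thm:order}
Fix $\ta>0$ and $0<\be<\al\le1$. As $n\to\infty$:
\begin{enumerate}
\item[(a)] if $\al\le1/2$ and $\ta\ge\al$, then $N(n)=\Theta(n^{\floor{1/\al}})$;
\item[(b)] if $\al>1/2$ and $\ta>\al$, then $N(n)=\Theta(n\log n)$;
\item[(c)] if $\al>1/2$ and $\ta=\al$, then $N(n)=\Theta(n)$;
\item[(d)] if $\ta<\al$, then $N(n)=\Theta(n^\kappa)$, where
$\kappa=\max\bigl\{\floor{t/\ceil{\al t}}: t\in\mathbb Z_{\ge1},\ \ceil{\ta t}=\ceil{\al t}\bigr\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds in (a) and (b) are Corollary~\ref{cor:count}. The upper bound in (c) and both bounds in (d) are proved in Appendix~\ref{app:small}.

\smallskip\noindent{\em Lower bound in (a) and (c).}
Let $w=\ceil{1/\be}$, let $b$ be a multiple of $w$, and let $t=kb$. Then $\ceil{\al t}\le\min\{b,\ceil{\ta t}\}$. Let $V_0$ consist of disjoint blobs of size $b$, each cyclically ordered and with $b/w$ members of each of $w$ colors. Let $D_u(t)$ consist of $\ceil{\al t}$ consecutive members of the blob of $u$, starting at $u$. Every union of $k$ blobs satisfies (1) and (2) of Lemma~\ref{lem:pad}. There is room for $\floor{(n-w\ceil{\ta t})/b}$ blobs. We obtain $\Omega((n/t)^k)$ communities of size $t$, provided that $t$ is at most a small constant times $n$. Take $b=w$.

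\smallskip\noindent{\em Lower bound in (b).}
Since $\ta>\al$, we can fix an even integer $w\ge\max\{4,2/\be\}$ such that $a=\ceil{\al w}$ satisfies
\begin{equation}\label{eq:w}
\frac aw\le\ta\Bigl(1-\frac2w\Bigr)-\frac2{w^2}.
\end{equation}
Let $V_0=\{0,\dots,w^H-1\}$, colored by residues modulo $w$. Say that $u$ {\em likes} $v$ if $(v-u)\bmod w$ lies in $\{0,\dots,a-1\}$. A {\em block of level $j$} is an interval $[iw^j,(i+1)w^j)$ with $i$ an integer, and $I_j(u)$ is the one containing $u$. For $2\le j\le H$, the {\em sizes of level $j$} are the multiples of $w$ in $[w^j/2,w^j]$. We apply Lemma~\ref{lem:pad} with all these sizes and the size $w$.

Let $D_u(w)$ be the set of members of $I_1(u)$ that $u$ likes. For a size $t$ of level $j$, let $D_u(t)$ be the set of members that $u$ likes and that lie in $I_{j-1}(u)$ or among the first $t$ elements of $I_j(u)$. These sets increase with $t$.

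We check~\eqref{eq:incr}. The first step, and each step from $t$ to $t+w$ within a level, adds at most $a\le\floor{\ta w}$ members, which is allowed. The step from $w^{j-1}$ to $w^j/2$ adds at most $\frac aw\cdot\frac{w^j}2$ members. By~\eqref{eq:w} this is at most $\ta(w^j/2-w^{j-1})-1$, which is also allowed.

Let $t$ be a size of level $j$, and let $S$ consist of the first $t$ elements of a block of level $j$. Each $v\in S$ lies in $D_u(t)$ for exactly $at/w\ge\al t$ members $u\in S$. If $v\notin S$ lies in $D_u(t)$ for some $u\in S$, then $u\in I_{j-1}(v)$, and there are at most $w^{j-1}\le2t/w\le\be t$ such $u$. Finally, $S$ has $t/w\le\be t$ members of each color. So $S$ is a community.

Each level contributes at least $w^{H-j}\cdot w^{j-1}/2=w^{H-1}/2$ communities, and different levels have different sizes. Taking the largest $H$ with $w^H+w\ceil{\ta w^H}\le n$ gives $\Omega(n\log n)$ communities.
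\end{proof}

\noindent{\bf Note:~} For $\ta\ge\al$, the number of seeds in Theorem~\ref{thm:local} cannot be reduced, whatever the running time. Suppose an algorithm recovers every community of size $t$ from $k-1$ random members with probability $p'$. The proof of Corollary~\ref{cor:count} then bounds the number of these communities by $(n/t)^{k-1}/p'$. In the blob construction this forces $p'=O(t/n)$.

\subsection{The Dependence on the Gap and the Budget}

We now show that the term $\Gamma$ is needed. The building block is a random symmetric matrix. The next two lemmas are proved in Appendix~\ref{app:gap}.

\begin{lemma}\label{lem:random}
There is an absolute constant $q_0$ such that the following holds for all integers $q\ge q_0$. In each of the two cases below there is a symmetric $0/1$ matrix $B$ of order $gq$ with at least $q^{g/10}$ sets $X$ of size $g$ such that $B(X,v)\ge a$ for all $v\in X$ and $B(X,v)\le a-\Delta$ for all $v\notin X$.
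\begin{enumerate}
\item[(i)] $g\ge24\log q$ is any integer, $\Delta=\frac1{20}\sqrt{g\log q}$, and $a\in[0,g]$ is a suitable integer.
\item[(ii)] $g=\ceil{\frac32\log_2q}$, $\Delta=g/20$, and $a=g$.
\end{enumerate}
\end{lemma}

Adding a fixed core of voters moves the thresholds to $\al$ and $\be$.

\begin{lemma}\label{lem:gadget}
For every $c>0$ there is a $C_0$ such that the following holds whenever $1/4\le\al\le1$, $\ta\ge(1+c)\al$, and $\ga\le1/C_0$. There are an integer $b\ge8$ and a digraph, with loops allowed, that has at most $(\La/\ga)^{C_0}$ vertices, out-degrees at most $\ta b$, and at least $e^{\Gamma/C_0}$ good sets. Here a set $S$ is {\em good} if $|S|=b$, every vertex of $S$ has at least $\al b$ in-neighbors in $S$, and every other vertex has at most $\be b$ in-neighbors in $S$.
\end{lemma}

\begin{theorem}\label{thm:gap}
For every $c>0$ there is a $C$ such that the following holds. Suppose that $\ta\ge(1+c)\al$, that $\ga\le\al/C$, and that $n\ge s:=(\La/\ga)^C$. Then for every integer $r$ with $1/4\le r\al\le1$,
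\[
N(n)\ge\Bigl(\frac ns\Bigr)^r\exp\Bigl(\frac{\al(1-r\be)}{C\ga^2}\log^2\La\Bigr).
\]
\end{theorem}

\begin{proof}
Take $C=2C_0+8$. Apply Lemma~\ref{lem:gadget} with the parameters $(r\ta,r\al,r\be)$. They have the same $\La$, and their gap is $r\ga\le\ga/\al\le1/C$. Let $V_0$ consist of disjoint copies of the resulting digraph. Put $t=rb$, let $D_u(t)$ be the out-neighborhood of $u$, and give every vertex its own color.

Out-degrees are at most $r\ta b=\ta t$. Also $\be t=r\be b\ge b/8\ge1$. So if we choose $r$ copies and one good set in each, their union satisfies (1) and (2) of Lemma~\ref{lem:pad}.

Since $\ta t\le\La b$, a copy together with its dummies has at most $(\La/\ga)^{2C_0+2}$ members. As $r\le1/\ga$, there is room for at least $rn/s$ copies, and hence there are at least $(n/s)^r$ ways to choose $r$ of them. Each copy has at least $\exp\bigl(\frac{\al(1-r\be)}{C_0r\ga^2}\log^2\La\bigr)$ good sets. The bound follows.
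\end{proof}

\begin{corollary}\label{cor:tight}
Fix $c>0$, let $C$ be as in Theorem~\ref{thm:gap}, and suppose that $\ta\ge(1+c)\al$, $\ga\le\al/C$, and $n\ge(\La/\ga)^{2C}$. Then, with implied constants depending only on $c$,
\[
\log N(n)=\Theta\Bigl(\frac{\log n}\al+\frac{\al(1-\be)}{\ga^2}\log^2\La\Bigr).
\]
If in addition $\al<1/2$ is fixed, $1/\al$ is not an integer, and $\ga$ is small enough in terms of $c$ and $\al$, then
\[
N(n)=n^{\floor{1/\al}}\exp\bigl(\Theta(\ga^{-2}\log^2\La)\bigr),
\]
with implied constants depending only on $c$ and $\al$.
\end{corollary}

\begin{proof}
The upper bounds are Theorem~\ref{thm:uniform} and Corollary~\ref{cor:count}. For the first lower bound, use Theorem~\ref{thm:gap} with $r=\max\{1,\floor{1/(2\al)}\}$. Then $r\ge1/(4\al)$, $1-r\be\ge(1-\be)/2$, and $n/s\ge\sqrt n$. For the second, use $r=k$. Then $1-k\be\ge1-k\al>0$, and the factor $s^{-k}$ is absorbed into the exponential when $\ga$ is small.
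\end{proof}

\appendix
\section{Additional Proofs}

\subsection{Theorem~\ref{thm:order} for $\ta\le\al$}\label{app:small}

Let $G_t$ be the digraph with adjacency matrix $A^{(t)}$. Let $S$ be a community of size $t$, and put $d=\ceil{\al t}$. The members of $S$ cast at most $t\ceil{\ta t}\le td$ votes, and they receive at least $td$ votes from $S$. So $\ceil{\ta t}=d$, no arc of $G_t$ leaves $S$, and all in-degrees and out-degrees in $G_t[S]$ equal $d$.

When in-degrees equal out-degrees, every weakly connected component is strongly connected. Each component of $G_t[S]$ is therefore the set reachable in $G_t$ from any one of its vertices. It has at least $d$ vertices, so there are at most $\floor{t/d}$ components.

In case (c) there is just one component. Suppose communities $S,S'$ of sizes $t\le t'$ share a member $v$. They are the sets reachable from $v$ in $G_t$ and in $G_{t'}$, respectively. Since $G_t\subseteq G_{t'}$, we get $S\subseteq S'$. So the communities form a laminar family, and there are at most $2n-1$ of them.

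In case (d), $\al t\le d<\ta t+1$ gives $t<1/(\al-\ta)$. A community is determined by its size and by at most $\kappa$ members, one from each component. Hence $N(n)=O(n^\kappa)$.

For the lower bound in (d), note that $t=1$ satisfies $\ceil{\ta t}=\ceil{\al t}$, so $\kappa\ge1$. Choose $t$ attaining $\kappa$, and let $d=\ceil{\al t}$. Form $\Omega(n)$ blobs of size $d$ and $\Omega(n)$ further blobs of size $t-(\kappa-1)d\ge d$. Let each member rank first $d$ cyclically consecutive members of her blob, starting with herself. Any $\kappa-1$ blobs of the first kind together with one of the second kind form a community. \qed

\subsection{Proofs of Lemmas~\ref{lem:random} and~\ref{lem:gadget}}\label{app:gap}

\begin{proof}[Proof of Lemma~\ref{lem:random}]
Let the entries of $B$ on and above the diagonal be independent fair bits. Fix a set $X$ of size $g$, and let $\mathcal E$ be the event that $B(X,v)\ge a$ for all $v\in X$. In both cases we will check that
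\begin{equation}\label{eq:outsider}
\Pr[B(X,v)>a-\Delta]\le1/q\qquad\text{for each }v\notin X .
\end{equation}
These $g(q-1)$ events are independent of each other and of $\mathcal E$. Since $(1-1/q)^{q-1}\ge1/e$ and $\binom{gq}g\ge q^g$, the expected number of sets with the required properties is at least $q^ge^{-g}\Pr[\mathcal E]$. It suffices to show that this is at least $q^{g/10}$. The event $\mathcal E$ depends on $e_X=g(g+1)/2$ bits.

\smallskip\noindent{\em Case (ii).}
Hoeffding's inequality and $\kl(0.95\|0.5)\ge0.7\log2$ give~\eqref{eq:outsider}. Also $\Pr[\mathcal E]=2^{-e_X}\ge(2q^{3/4})^{-g}$. The expectation is at least $(q^{1/4}/(2e))^g\ge q^{g/10}$ for large $q$.

\smallskip\noindent{\em Case (i).}
Put $y=\sqrt{g\log q}$ and $a=\ceil{g/2+0.8y-\sqrt g}$. Then $0\le a\le g$. For large $q$ we have $a-\Delta\ge g/2+y/\sqrt2$, so Hoeffding's inequality gives~\eqref{eq:outsider}.

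Let $Q$ be the uniform measure on the $e_X$ bits. Let $P$ be the product measure in which each bit has mean $(1+\delta)/2$, where $\delta=1.6y/g$. Note that $\delta^2=2.56(\log q)/g\le1/9$. Under $P$, each $B(X,v)$ with $v\in X$ has mean $g/2+0.8y$ and variance at most $g/4$. By Chebyshev's inequality it is at least $a$ with probability at least $3/4$. By Harris's inequality, $P(\mathcal E)\ge(3/4)^g$.

Let $R=P/Q$ be the likelihood ratio. H\"older's inequality gives $P(\mathcal E)\le Q(\mathcal E)^{1/9}(\E_QR^{9/8})^{8/9}$. We have $\bigl|\binom{9/8}{i}\bigr|\le\binom{9/8}2=\frac9{128}$ for all $i\ge2$, so the binomial series gives
\[
\E_QR^{9/8}=\Bigl(\frac{(1+\delta)^{9/8}+(1-\delta)^{9/8}}2\Bigr)^{e_X}
\le\Bigl(1+\frac9{128}\cdot\frac{\delta^2}{1-\delta^2}\Bigr)^{e_X}
\le\exp\Bigl(\frac{81}{1024}\,e_X\delta^2\Bigr).
\]
Since $e_X\delta^2=1.28(g+1)\log q$, we obtain
\[
Q(\mathcal E)\ge P(\mathcal E)^9\,(\E_QR^{9/8})^{-8}\ge e^{-3g}q^{-0.81(g+1)} .
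\]
The expectation is at least $e^{-4g}q^{0.19g-0.81}\ge q^{g/10}$ for large $q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
We choose an integer $M$ large in terms of $c$, then $C_1$ large in terms of $M$, and then $C_0$ large in terms of both. Implied constants in this proof may depend on $M$ and $C_1$. Let $\xi=\ta/\al-1\ge c$ and $q=\floor{\xi M/16}$. Then $q$ is as large as we wish, and $\La\le q\le M\La$.

\smallskip\noindent{\em Parameters.}
We select an integer $1\le\ell\le1/\ga$ and a triple $(g,a,\Delta)$ from Lemma~\ref{lem:random} such that, with $b=M\ell g$ and $h=\ceil{\al b}$,
\begin{equation}\label{eq:three}
\Delta\ge\ga b+1,\qquad g-a\le b-h,\qquad \ell g\log q=\Omega(\Gamma).
\end{equation}
Since $q$ is large, $\Delta\ge2$. So for the first condition it is enough that $\ga b\le\Delta/2$.

If $1-\al\ge C_1\ga$, use case (i) with
\[
\ell=\Bigl\lceil\frac1{1-\al}\Bigr\rceil,\qquad g=\Bigl\lfloor\frac{\log q}{(40M\ell\ga)^2}\Bigr\rfloor .
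\]
Here $\ell\ga\le2/C_1$, so $g\ge24\log q$. The choice of $g$ gives $\ga b\le\sqrt{g\log q}/40=\Delta/2$. Next, $b-h\ge(1-\al)b-1\ge Mg-1\ge g$. Finally, $\ell g\log q=\Omega(\log^2q/(\ell\ga^2))$ and $1/\ell\ge(1-\al)/2\ge(1-\be)/4$.

If $1-\al<C_1\ga$, use case (ii) with $\ell=\floor{1/(40M\ga)}\ge1$. Then $\ga b\le g/40=\Delta/2$ and $g-a=0\le b-h$. Finally, $\ell g\log q=\Omega(\log^2q/\ga)$ and $1-\be\le(C_1+1)\ga$. So~\eqref{eq:three} holds in both cases.

\smallskip\noindent{\em The digraph.}
Take $\ell$ {\em pools} of $gq$ vertices each, and a {\em core} $Z$ of $z=b-\ell g$ vertices. Inside each pool the adjacency matrix is $B$. Between different pools all arcs are present. Each pool vertex receives arcs from exactly
\[
h'=h-a-(\ell-1)g
\]
core vertices, assigned in round-robin order. This is possible: $h'\ge0$ because $h\ge b/4\ge\ell g$, and $h'\le z$ by~\eqref{eq:three}. If $h\le z$, each core vertex sends arcs to $h$ cyclically consecutive core vertices, starting with itself. If $h>z$, every vertex sends arcs to the whole core.

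\smallskip\noindent{\em Good sets.}
Let $S=Z\cup X_1\cup\dots\cup X_\ell$, where $X_i$ is one of the sets of Lemma~\ref{lem:random} in pool $i$. Then $|S|=b$, and each core vertex has at least $h$ in-neighbors in $S$. A vertex $v$ of pool $i$ has exactly $h-a+B(X_i,v)$ in-neighbors in $S$. This is at least $h$ if $v\in X_i$, and at most $h-\Delta\le\be b$ otherwise. So there are at least $q^{\ell g/10}\ge e^{\Gamma/C_0}$ good sets.

\smallskip\noindent{\em Out-degrees and size.}
The pools contain $\ell gq\le\xi b/16$ vertices in total. If $h>z$, then $\al>1-1/M$, and for large $M$ the whole digraph has at most $(1+\xi/16)b\le(1+\xi)\al b=\ta b$ vertices. If $h\le z$, a pool vertex has out-degree at most $\xi b/16\le\ta b$. Since $z\ge b/2$, a core vertex then has out-degree at most
\[
h+\Bigl\lceil\frac{\xi b}{16}\cdot\frac{h'}z\Bigr\rceil\le(\al b+1)\Bigl(1+\frac\xi8\Bigr)+1\le(1+\xi)\al b=\ta b ,
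\]
where the last inequality uses $\al b\ge M/4$ and $\xi\ge c$. Finally, $g=O(\ga^{-2}\log q)$, so the number of vertices is at most $\ell g(M+q)\le(\La/\ga)^{C_0}$.
\end{proof}

\end{document}
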